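\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ov}{\overline}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\stat}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }

\begin{document}

\title{Controlled renormalization group for the random field hierarchical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model in a Gaussian random field on the Dyson hierarchical lattice, where interactions decay with an exponent $\rho$. For every $1<\rho<4/3$ and weak enough fields we control the exact Renormalization Group (RG) flow on all scales, rare regions included. We prove that $\nu=1/(\rho-1)$, that the connected and disconnected susceptibilities diverge with exponents $1$ and $2$, and that the quenched magnetization is asymptotically Gaussian. We also prove that matching an ensemble average between consecutive sizes gives the exact thermal eigenvalue in the large size limit. For $\rho>4/3$ we add a two-loop calculation, which is perturbative and not a proof. It gives $1/\nu\simeq1/3-1.272\,(3\rho-4)^2$ and $\theta\simeq\rho-1+0.148\,(3\rho-4)^2$.
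\end{abstract}

\maketitle

In a system with quenched disorder the RG acts on a probability distribution of effective Hamiltonians. Practical schemes retain a few parameters of this distribution, and the resulting error is hard to estimate. Random fields are a severe test. Sample-to-sample fluctuations dominate the thermal ones, and a large sample always contains regions whose effective potential has several minima. Perturbation theory \cite{AIM,PS} does not see these regions.

The Hierarchical Model (HM) of Dyson \cite{Dyson} is a natural place to address this problem, since its RG transformation is exact \cite{Baker} and has been studied rigorously in the pure case \cite{BS,CE}. For its random field version (RFHM), Rodgers and Bray \cite{RB} predicted mean-field exponents for $\rho<4/3$, and $1/\nu=1/3$ to first order in $\rho-4/3$. The ground state algorithm of \cite{MG} was later used to estimate $\nu$ at $T=0$ \cite{PR}. Decelle, Parisi and Rocchi \cite{DPR} recovered these estimates, together with the phase diagram, using the Ensemble RG (ERG) of \cite{APR}. That method matches disorder averages between two system sizes, and the evidence for its accuracy is numerical. On the rigorous side, long-range order is known for $\rho<3/2$ at weak disorder and low temperature, both in the RFHM \cite{OO} and in the long-range chain \cite{DHM}. We know of no published proof of a critical exponent of the RFHM.

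In this work we give such a proof in the whole range $1<\rho<4/3$, on the weak field part of the critical line. We treat the original model, with Ising spins and binary blocks, and we make no truncation. Several tools are borrowed: the tuning of the critical point by nested intervals \cite{BS}, the separation of small and large fields \cite{GK}, a massive Gaussian reference flow \cite{BBS}, the Burgers form of the RG \cite{BBM}, the use of Lee--Yang zeros for the pure flow \cite{Newman,HHW}, and induction on scales for rare events \cite{FS,BK}. The main new step is an estimate showing that the effect of a rare region becomes smooth and small at later levels.

We first define the model and state the theorem. The next four sections contain its proof: they deal with one RG step, the pure model, the rare regions and the critical exponents. We then compute the exponents for $\rho>4/3$ at two loops and compare them with published data.

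\paragraph{The model and the main result:} --- A block of level $n$ contains $N=N_n=2^n$ spins $s_i=\pm1$, with total magnetization $M$. Its Hamiltonian is built from those of its two halves,
\begin{equation}
\mathcal H_n=\mathcal H^{L}_{n-1}+\mathcal H^{R}_{n-1}-J\,2^{-\rho n}M^2 ,
\end{equation}
starting from $\mathcal H_0=-h\eta_is_i$. The $\eta_i$ are independent standard Gaussian variables, and an overline denotes their average. We set $\sigma=\rho-1$, $K=J/T$ and $b=h/T$. Varying $K$ at fixed $b$ moves the system along a ray of the $(T/J,h/J)$ plane. We define
\begin{gather}
\chi^c_n=\frac{\ov{\langle M^2\rangle-\langle M\rangle^2}}{N},\qquad
\chi^d_n=\frac{\ov{\langle M\rangle^2}}{N},\\
R_n=\frac{2N^{-\sigma}}{2^\sigma-1},\qquad Y_n(K)=\frac1{K\chi^c_n}-R_n .
\end{gather}

\stat{Theorem} \emph{Let $1<\rho<4/3$ and $\delta=\min(\sigma,1-3\sigma)/12$. There is $b_0>0$ such that for each $0<b\le b_0$ there are $K_-<K_c$ and two functions $Y,\Delta$ on $[K_-,K_c]$ with the following properties. $Y$ is $C^1$, with $Y'<0$ and $Y(K_c)=0$, and $\Delta$ is continuous, with $\Delta\ge b^2/K$. Uniformly on this interval, as $n\to\infty$,}
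\begin{equation}
K\chi^c_n=\frac{1+O(N^{-4\delta})}{R_n+Y(K)},\quad
K\chi^d_n=\frac{\Delta(K)+o(1)}{[R_n+Y(K)]^2}. \label{main}
\end{equation}
\emph{For each $K$ in the interval, $\langle M\rangle/(N\chi_n^d)^{1/2}$ converges in law to a standard Gaussian. The sequence $\chi^c_n$ is bounded for every $K<K_c$, and $K_c$ tends to the pure critical coupling as $b\to0$.}

\smallskip
In infinite volume the two susceptibilities therefore diverge as $(K_c-K)^{-1}$ and $(K_c-K)^{-2}$. The finite size scaling variable is $(K_c-K)N^\sigma$, so that $\nu=1/\sigma$. At $K_c$ the ratio $\chi^d_n/\chi^c_n$ grows as $N^\theta$ with $\theta=\sigma$. The effective temperature thus flows to zero, however weak the field is.

We also obtain the convergence of a one-parameter ERG, in which the matched observable is the rescaled susceptibility.

\stat{Corollary} \emph{For large $n$ and $K$ close to $K_c$, the equation}
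\begin{equation}
R_{n-1}K'\chi^c_{n-1}(K')=R_nK\chi^c_n(K) \label{match}
\end{equation}
\emph{has a solution $K'(K)$ close to $K_c$, and $dK'/dK$ evaluated at $K_c$ tends to $2^{\sigma}=2^{1/\nu}$.}

\smallskip
We use the following known facts about finite Ising ferromagnets with pair interactions.

(i) In zero field, the correlations $\langle s_is_j\rangle$ are nonnegative and nondecreasing in the couplings \cite{Griffiths}.

(ii) As a function of a uniform field, the partition function has only imaginary zeros \cite{LY}.

(iii) In zero field, the fourth cumulant of $s_i,s_j,s_k,s_l$ is at most $2\sum_p\langle s_is_p\rangle\langle s_js_p\rangle\langle s_ks_p\rangle\langle s_ls_p\rangle$ in absolute value \cite{Aiz}.

(iv) In arbitrary local fields, $\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle$ is at most its zero field value \cite{DSS}.

Throughout the proof $K$ lies in a compact subset of $(0,\infty)$ and $C$ denotes constants depending only on $\rho$. A quantity is \emph{negligible} if it is smaller than every power of $1/N$, uniformly in the parameters.

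\paragraph{The RG transformation:} --- Let
\[
Z_n(x)=\sum_s e^{-\mathcal H_n/T+\sqrt K\,xM},\qquad f_n=N^{-1}\ln Z_n .
\]
By the Hubbard--Stratonovich identity, $Z_{n+1}$ is the convolution of $Z_n^LZ_n^R$ with a centered Gaussian of variance $(R_n-R_{n+1})/2N$. We choose a reference mass $\mu\in[0,1]$, put $G_n=1/(R_n+\mu)$, and define
\begin{equation}
U_n(\phi)=\frac{\phi^2}{2G_n}-f_n(\phi/G_n)+f_n(0).
\end{equation}
Let $U_*=(U_n^L+U_n^R)/2$ and $c_n=G_{n+1}-G_n$. Completing the square gives
\begin{equation}
e^{-2NU_{n+1}(\phi)}\propto\int dz\,e^{-2N[U_*(z)+(z-\phi)^2/2c_n]} , \label{rg}
\end{equation}
where $N^{-\sigma}/C\le c_n\le CN^\sigma$. The parameters $K$ and $b$ enter only through the initial condition.

We write $u=\partial_\phi U$ and
\[
r_n=\ov{u_n'(0)},\qquad \lambda_n=\ov{u_n'''(0)}/6,\qquad\kappa_n=\partial_Kr_n .
\]
The definitions give $\sqrt K\langle M\rangle=-NG_nu_n(0)$ and $K\chi_n^c=G_n-G_n^2r_n$. Hence
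\begin{equation}
Y_n-\mu=\frac{r_n}{1-G_nr_n},\qquad Y_n'=\frac{\kappa_n}{(1-G_nr_n)^2}. \label{Yr}
\end{equation}
Note that $Y_n$ does not depend on $\mu$.

The derivatives of $\ln Z_n$ are combinations of cumulants of bounded observables. Those of order at most seven in $\phi$ and one in $K$ are therefore bounded by $CN^8(1+|\phi|)$, whatever the disorder. We call these the \emph{crude bounds}. They allow us to drop events of negligible probability from averages.

The small field region is $I_n=[-L_n,L_n]$, where
\[
L_n=N^{-\sigma/2-\delta},\qquad q=L_{n+1}/L_n\in(1/2,1).
\]
For $\alpha=(i,j)$ with $j\in\{0,1\}$, let $\partial^\alpha=\partial_\phi^i\partial_K^j$ and $|\alpha|=i+2j$. At level $n$ we set
\begin{equation}
[u]_\alpha=L_n^{|\alpha|-3}\sup_{I_n}|\partial^\alpha u| .
\end{equation}
Let $Q_\alpha$ be the largest of the $[u_*]_{\alpha'}$ with the same $j$ as $\alpha$ and $|\alpha'|\le\max(|\alpha|,5)$.

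\stat{Lemma 1} \emph{Suppose that $[u_*]_{(i,0)}\le C$ for $i\le5$ and that $U_*\ge-CL_n^4$ on the real line. For large $n$, up to negligible terms,}
\begin{gather}
L_n^{|\alpha|-3}|\partial^\alpha(u_{n+1}-u_*)(0)|\le CN^{-2\delta}Q_\alpha , \label{low}\\
[u_{n+1}]_\alpha\le q^{|\alpha|-3}[u_*]_\alpha+CN^{-2\delta}Q_\alpha , \label{high}\\
|u_{n+1}(0)-u_*(0)|\le CN^{-2\delta}|u_*(0)|+CN^{-5/6}. \label{zero}
\end{gather}
\emph{Here $|\alpha|\le3$ in eq.~(\ref{low}) and $4\le|\alpha|\le6$ in eq.~(\ref{high}).}

\emph{Fix $\lambda>0$ and put $\Theta_n=10^{-4}\lambda L_n^4$. Suppose in addition that $u_*=\lambda'\phi^3+o(L_n^3)$ on $I_n$ with $\lambda'\ge\lambda/2$, and that $U_*\ge\Theta_n$ outside $I_n$. Then}
\begin{equation}
U_{n+1}\ge(1-o(1))\Theta_n\quad\text{outside } I_{n+1}. \label{stab}
\end{equation}

\pf Write $L=L_n$ and $V(s)=c_nU_*(Ls)/L^2$. The small parameters are
\[
\varepsilon=c_nL^2\le CN^{-2\delta},\qquad \vartheta=\frac{c_n}{2NL^2}\le N^{-1/4}.
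\]
In these units eq.~(\ref{rg}) convolves $e^{-V/\vartheta}$ with a Gaussian of variance $\vartheta$.

Fix $q<q'<1$. We multiply $V$ by a smooth cutoff equal to one on $[-q',q']$ and supported in $[-1,1]$. We have $V\ge-C\varepsilon$ everywhere and $|V|\le C\varepsilon$ on $[-1,1]$. For $|s|\le q$, the complement of $[-q',q']$ thus carries a fraction at most $e^{-1/(C\vartheta)}$ of the integral, with or without the cutoff. Derivatives only insert polynomially bounded factors, so the cutoff has a negligible effect on $I_{n+1}$.

After the cutoff, $v=\partial_sV$ evolves for a unit time under the Burgers equation $\cD v=0$, where
\[
\cD=\partial_t+v\,\partial_s-\tfrac12\vartheta\,\partial_s^2 .
\]
With $v_i=\partial_s^iv$ and $w_i=L^2\partial_Kv_i$, we find
\begin{equation}
\begin{split}
\cD v_i&=-\sum_{p=1}^{i}\binom ip v_p\,v_{i+1-p},\\
\cD w_i&=-\sum_{p=1}^{i+1}\binom{i+1}p v_p\,w_{i+1-p}.
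\end{split} \label{der}
\end{equation}
The equations for $v_0,\dots,v_5$ form a closed system with data $O(\varepsilon)$, and those for $v_6$ and the $w_i$ are linear. By the maximum principle and Gronwall's lemma, the derivative of index $\alpha$ remains bounded by $C\varepsilon Q_\alpha$ on the whole line. Its source in eq.~(\ref{der}) is bounded by $C\varepsilon^2Q_\alpha$.

For $|\alpha|\le3$ the time derivative is then at most $C(\varepsilon+\vartheta)\varepsilon Q_\alpha$, which gives eq.~(\ref{low}). For the higher derivatives we use the Feynman--Kac formula. Up to the integrated source, the final value is the average of the initial one along a diffusion with drift $O(\varepsilon)$ and variance $\vartheta$. Started in $[-q,q]$, this diffusion ends in $[-q',q']$ except with negligible probability. This gives eq.~(\ref{high}). At $s=0$ we have $|\partial_tv|\le C\varepsilon(|v|+\vartheta)$. Since $\vartheta L^3\le CN^{-5/6}$, eq.~(\ref{zero}) follows.

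For the last claim, let $W(\phi)=-(2N)^{-1}\ln\mathbb E\,e^{-2NU_*(\phi+\xi)}$, with $\xi$ centered Gaussian of variance $c_n/2N$. Then $U_{n+1}=W-W(0)$. Since $U_*''\le1/G_n$, Jensen's inequality gives $W(0)\le C/N$. The hypotheses imply $U_*(z)\ge\Theta_n$ for $|z|\ge L/4$. For $|\phi|\ge L/2$ the expectation is therefore at most
\[
e^{-2N\Theta_n}+2e^{CNL^4-NL^2/16c_n}\le2e^{-2N\Theta_n}.
\]
As $NL^4\ge N^{1/4}$, this proves eq.~(\ref{stab}). $\square$

\paragraph{The pure model:} --- The spins are Ising variables, so the flow does not start at weak coupling. We now show that the critical pure flow reaches the domain of Lemma 1. Let $\omega_n=N^{-\sigma-3\delta}$, and let $\cW_n$ be the set of $K$ for which $|Y_n|\le5\omega_n$ at $b=0$.

\stat{Lemma 2} \emph{Let $b=\mu=0$. For large $n$ the $\cW_n$ are nested compact intervals, mapped by $Y_n$ onto $[-5\omega_n,5\omega_n]$, and they shrink to a point $K_0$. There are $\lambda>0$ and $\kappa<0$ such that, uniformly on $\cW_n$, we have $\lambda_n\to\lambda$, $\kappa_n\to\kappa$, $[u_n]_\alpha\le CN^{-\delta}$ for $|\alpha|=4,5$, and $U_n\ge2\Theta_n$ outside $I_n$. Moreover}
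\begin{equation}
\begin{split}
|Y_n-Y_{n-1}|&\le CN^{-\sigma-4\delta},\\
|\lambda_n-\lambda_{n-1}|+|\kappa_n-\kappa_{n-1}|&\le CN^{-2\delta}.
\end{split} \label{inc}
\end{equation}

\pf By (i), $Y_n$ decreases strictly from $+\infty$ to $-R_n$ as $K$ grows, so $\cW_n$ is an interval with the stated image.

We switch on the coupling between two blocks of level $l$ continuously, letting $R$ decrease from $R_l$ to $R_{l+1}$. With $\mathcal N=2^{l+1}$ and a dot for $-\partial_R$, we have $2\dot f=f'^2+f''/\mathcal N$. Put $a=f''(0)$, $d=-f^{(4)}(0)$ and $d_6=f^{(6)}(0)$. The quantity $y=1/a-R$ interpolates the $Y_l$, and
\begin{equation}
\dot y=\frac{d}{2\mathcal Na^2},\qquad
\Big(\ln\frac d{a^4}\Big)^{\textstyle\cdot}=\frac{2d}{\mathcal Na}-\frac{d_6}{2\mathcal Nd}. \label{ode}
\end{equation}
By (ii), $\mathcal N[f(x)-f(0)]=\sum_j\ln(1+x^2/x_j^2)$ with real $x_j$. It follows that $d>0$ and $0\le d_6\le20\,d\,(\mathcal Nd/12)^{1/2}$. It also follows that $f''\le a$, that $|f^{(4)}|\le d$, and that $f'(x)/x$ decreases with $|x|$. Summing (iii) over the sites gives $d\le2a^4/K^2$.

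Take $K\in\cW_n$. Since $y$ increases, $1/K-R_0=Y_0\le5\omega_n$, which bounds $K$ from below. As long as $y\ge-R/2$ we have $a\le2/R$, and $y$ changes by at most $CN_l^{\sigma-1}$ during level $l$. Integrating backwards from level $n$, we find that this condition persists down to a fixed level $l_0$, and that
\begin{equation}
|y|\le5\omega_n+CN_l^{\sigma-1}\qquad(l_0\le l\le n). \label{yb}
\end{equation}
This proves the nesting and the first line of eq.~(\ref{inc}). It also bounds $K$ from above, since $K\le a\le2/R_{l_0}$ at level $l_0$. At level $n$ we have $aR_n\to1$ uniformly on $\cW_n$, while $a/K$ is nondecreasing in $K$. Hence the $\cW_n$ shrink to a point.

By eq.~(\ref{ode}), $\ln(d/a^4)$ changes by at most $CN_l^{\sigma-1/2}$ during level $l$. Since $\lambda_l=dR_l^4/6$, we obtain $\lambda_n\to\lambda>0$ and the bound on its increments.

Next we bound $S_i=\sup_{\mathbb R}|u^{(i)}|$. In the time $t=1/R$, the function $u$ solves $\partial_tu+uu'=u''/2\mathcal N$. We have $S_3\le C$ and $r\le u'\le1/t$, where $r=u'(0)$ satisfies $|r|\le2|y|$. Interpolation between $u'$ and $u'''$ gives $S_2\le Ct^{-1/2}$, and eq.~(\ref{yb}) gives $\int|r|\,dt\le C$. The maximum principle yields
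\begin{align*}
dS_4/dt&\le5|r|S_4+10S_2S_3,\\
dS_5/dt&\le6|r|S_5+15S_2S_4+10S_3^2 .
\end{align*}
Thus $S_4\le Ct^{1/2}$ and $S_5\le Ct$, which are the required bounds for $\alpha=(4,0)$ and $(5,0)$. In particular $u_n=\lambda\phi^3+o(L_n^3)$ on $I_n$. Since $u_n/\phi$ increases with $|\phi|$, we get $U_n\ge U_n(L_n)\ge2\Theta_n$ outside $I_n$. Lemma 1 therefore applies at all large levels $l\le n$.

Let $H_l=[u_l]_{(3,1)}$. As $\partial_Ku$ is odd, $[u_l]_{(i,1)}\le H_l+|\kappa_l|$ for $i\le3$, and $[u_l]_{(2,1)}\le H_l$. Up to negligible terms, Lemma 1 gives
\begin{equation}
\begin{split}
H_{l+1}&\le q^2H_l+CN_l^{-2\delta}(H_l+|\kappa_l|),\\
|\kappa_{l+1}-\kappa_l|&\le CN_l^{-2\delta}(H_l+|\kappa_l|).
\end{split} \label{tan}
\end{equation}
Both sequences are bounded, $H_l\le CN_l^{-2\delta}$, and $\kappa_n$ converges to a limit $\kappa$.

Finally, (i) gives $Y_n'\le-1/(Ka)$, so that $\kappa_n\le-N^{-\sigma}/C$ at $K_0$. If $\kappa$ vanished, summing the second line of eq.~(\ref{tan}) would give $|\kappa_l|\le CN_l^{-2\delta}\sup_{j\ge l}H_j$, up to negligible terms. The first line would then give $H_l=O(q^{2l})=o(N_l^{-\sigma})$, and hence $\kappa_l=o(N_l^{-\sigma})$. This is a contradiction, so $\kappa<0$. $\square$

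\paragraph{Rare regions:} --- With random fields, the hypotheses of Lemma 1 fail on some blocks at every level. Write $X^\alpha=\partial^\alpha u_n(0)$. We call a block of level $n$ \emph{good} if $U_n\ge\Theta_n$ outside $I_n$ and
\begin{equation}
\begin{aligned}
L_n^{|\alpha|-3}|X^\alpha-\ov{X^\alpha}|&\le N^{-\delta/2}&&(|\alpha|\le3),\\
[u_n]_\alpha&\le N^{-\delta/2}&&(|\alpha|=4,5).
\end{aligned} \label{good}
\end{equation}
We call it \emph{fair} if the same holds with $N^{-\delta/4}$ on the right. Let $\zeta=10^{-7}\delta$.

\stat{Proposition} \emph{One can choose $n_0$, and then $\mu_0,b_0>0$, so that the following holds for $0\le b\le b_0$, $0\le\mu\le\mu_0$, $K\in\cW_{n_0}$ and $n\ge n_0$. Suppose that}
\begin{equation}
|Y_l(K)-\mu|\le\omega_l\qquad(n_0\le l<n). \label{adm}
\end{equation}
\emph{Then a block of level $n$ is good with probability at least $1-e^{-N^\zeta}$. Moreover eq.~(\ref{inc}) holds, with $C$ independent of $n_0$, and $\lambda_n/\lambda$ and $\kappa_n/\kappa$ lie in $[1/2,2]$.}

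\pf We take $n_0$ large and first consider the finitely many levels $n\le2\cdot10^6n_0$. As $\mu$ and the $b\eta_i$ tend to zero, $U_n/(1+\phi^2)$ converges uniformly to its pure value, and the derivatives of $U_n$ converge on compact sets. The averages converge by the crude bounds. For small $\mu_0$ and $b_0$, eq.~(\ref{adm}) then forces $K\in\cW_n$, and all claims follow from Lemma 2. For larger $n$ we argue by induction, in three steps.

\emph{Averages.} By spin reversal, $u(0)$, $u''(0)$ and $\partial_Ku(0)$ have zero mean. By eqs.~(\ref{Yr}) and (\ref{adm}), $|r_l|\le2\omega_l=o(L_l^2)$. Taylor's formula shows that a fair block of level $l<n$ has bounded $[u]_\alpha$ for $|\alpha|\le5$, and that $u=\lambda_l\phi^3+o(L_l^3)$ on $I_l$. All of Lemma 1 thus applies to any two fair blocks.

The halves of a block of level $n$ are good except with negligible probability. Averaging eq.~(\ref{low}) and using eq.~(\ref{Yr}), we obtain eq.~(\ref{inc}). The increments are summable, so $\lambda_n$ and $\kappa_n$ stay in the stated ranges.

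\emph{Resampling.} Put $\tau=N^\zeta$, $m=\lceil10^{-6}n\rceil$ and $k=\lceil10^{-3}n\rceil$. In each block of level $m$ that is not good, we replace the fields by an independent sample conditioned to be good. The blocks of level $m$ of this \emph{resampled} system are good, independent and identically distributed. The probability of more than $\tau$ replacements is at most $(Ne^{-N_m^\zeta})^\tau\le e^{-2\tau}$. The probability that some original or resampled $|\eta_i|$ exceeds $\tau$ is at most $CNe^{-\tau^2/2}$. We exclude both events.

For a resampled block of level $l>m$, let $E^\alpha=X^\alpha-(X^\alpha_L+X^\alpha_R)/2$ if both halves are fair, and $E^\alpha=0$ otherwise. At a given level these variables are independent, and by eq.~(\ref{low}) they are bounded by $CN_l^{-2\delta}L_l^{3-|\alpha|}$. Except with negligible probability, a block contains no replacement and has good halves. Hence $\ov{E^\alpha}$ equals the increment of the original $\ov{X^\alpha}$ from level $l-1$ to level $l$, up to a negligible error. In the same way, resampling changes $\ov{X^\alpha}$ negligibly at level $m$.

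By Hoeffding's inequality \cite{Hoeff}, the average of $p$ independent variables bounded by $B$ is within $\tau B/\sqrt p$ of its mean, except with probability $2e^{-\tau^2/2}$. Inside every block, we impose this on the average of $X^\alpha$ over its sub-blocks of level $m$, and on the average of $E^\alpha$ over its sub-blocks of each higher level. There are at most $CnN$ such conditions. Together with the two events above, the total excluded probability is below $e^{-\tau}$.

Suppose that all resampled blocks of levels $m,\dots,l-1$ are fair. Then $X^\alpha$ at level $l$ is exactly the sum of these averages. The condition $\sigma<1/3$ enters here, through $2^{-1/2}q^{-3}\le2^{-3\delta}$. For $|\alpha|\le3$ we obtain
\begin{multline}
L_l^{|\alpha|-3}|X^\alpha-\ov{X^\alpha}|\\
\le C\tau\big[N_m^{-\delta/2}2^{-3\delta(l-m)}+N_l^{-2\delta}\big].
\end{multline}
For $|\alpha|=4,5$, iterating eq.~(\ref{high}) and using $q<2^{-2\delta}$ gives
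\begin{equation}
[u_l]_\alpha\le q^{l-m}N_m^{-\delta/2}+CN_l^{-2\delta}.
\end{equation}
Since $\tau\ll N_m^{\delta/4}$, these bounds and eq.~(\ref{stab}) show that level $l$ is fair as well. By induction all resampled blocks are fair. At level $n$ both bounds are $o(N^{-\delta/2})$, and $U_n\ge(q^{-4}-o(1))\Theta_n$ outside $I_n$. The resampled system is therefore good with a margin.

\emph{Restoring the original fields.} For a block of level $l\ge k$, let $O(\phi)$ be the ratio of the original to the resampled partition function at $x=\phi/G_l$. Let $p$ be the number of replacements in the block. The two Hamiltonians differ by a bounded amount, so that for all $\phi$
\begin{equation}
|\ln O|\le2b\tau^2N_m\le N_k^{1/8}. \label{bdd}
\end{equation}
Put $\Lambda=N_k^{10}$ and $D^\alpha=L_l^{|\alpha|}\partial^\alpha$. We claim that
\begin{equation}
|D^\alpha O|\le(p\Lambda)^{|\alpha|}\,O\quad\text{on }I_l,\quad1\le|\alpha|\le6 . \label{heal}
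\end{equation}
This is trivial for $p=0$. At level $k$ it follows from the crude bounds. These also give $[u_k]_\alpha\le\Lambda$ for $|\alpha|=6$ in the resampled system, and eq.~(\ref{high}) preserves this bound at all later levels.

Assume eq.~(\ref{heal}) for two halves of level $l$. By the Leibniz rule, $O^LO^R$ satisfies it with $p=p_L+p_R$. The ratio for the parent block is the average of $O^LO^R(z)$ with the normalized resampled weight of eq.~(\ref{rg}). We apply the cutoff of Lemma 1 both to $V$ and to $\ln(O^LO^R)$. The relative error is still negligible, by eq.~(\ref{bdd}) and $1/\vartheta\ge N_l^{1/4}$. The ratio then evolves by the linear equation $\cD O=0$.

Differentiating, we see that $\cD(D^\alpha O)$ is a sum of terms $(D^{\alpha'}v)(D^{\alpha''}O)$ with $1\le|\alpha''|\le|\alpha|$. The coefficients $D^{\alpha'}v$ are $O(\varepsilon)$, except when $|\alpha'|=6$. In that case they are $O(\varepsilon\Lambda)$, but $|\alpha|=6$ and $|\alpha''|=1$. The vector $\Omega_\alpha=(p\Lambda)^{-|\alpha|}D^\alpha O$ therefore obeys $\cD\Omega=\mathsf A\Omega$, with a matrix $\mathsf A$ of norm $O(\varepsilon)$.

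Initially $\max_\alpha|\Omega_\alpha|\le O$ on $[-q',q']$. The Feynman--Kac formula, applied to $\Omega$ and to $O$ with the same diffusion, gives $\max_\alpha|\Omega_\alpha|\le(1+CN_l^{-2\delta})O$ on $[-q,q]$ at time one. Replacing $L_l$ by $L_{l+1}$ gains a factor $q^{|\alpha|}$, which absorbs this loss. This proves eq.~(\ref{heal}).

At level $n$ we conclude that $|D^\alpha\ln O|\le C(\tau\Lambda)^6\le N^{1/10}$. The original and resampled potentials differ by $[\ln O(0)-\ln O(\phi)]/N$. Since $NL_n^4\ge N^{1/4}$, the left sides of eq.~(\ref{good}) change by at most $N^{-3/20}$. By eq.~(\ref{bdd}), $U_n$ changes by $o(\Theta_n)$ on the whole line. Both changes are within the margin, so the original block is good. $\square$

\paragraph{The critical exponents:} --- We can now prove the Theorem. Starting from $\cK_{n_0-1}=\cW_{n_0}$, we define
\[
\cK_n=\{K\in\cK_{n-1}:\,-\omega_n\le Y_n(K)\le\mu_0+\omega_n\}.
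\]
We claim that $\cK_n$ is an interval, mapped by $Y_n$ onto this whole range, and that $Y_n'\le\kappa/3$ on it. For $n=n_0$ this follows from Lemma 2 if $\mu_0$ and $b_0$ are small.

For $K\in\cK_{n-1}$, let $\mu$ be the point of $[0,\mu_0]$ nearest to $Y_{n-1}(K)$. The $\omega_l$ decrease geometrically and the earlier increments of $Y_l$ are $o(\omega_l)$, so eq.~(\ref{adm}) holds. The Proposition and eq.~(\ref{Yr}) give, on $\cK_{n-1}$,
\begin{equation}
Y_n-Y_{n-1}=O(N^{-\sigma-4\delta}),\quad Y_n'-Y_{n-1}'=O(N^{-2\delta}), \label{conv}
\end{equation}
and $Y_n'\le\kappa/3$. At the ends of $\cK_{n-1}$, $Y_n$ lies beyond the two ends of the new range. The claim follows.

Let $[K_-,K_c]=\bigcap_n\cK_n$. On this interval $Y_n$ converges in $C^1$ to a function $Y$ with $Y'<0$, $Y(K_-)=\mu_0$ and $Y(K_c)=0$. We have $Y_n-Y=O(N^{-\sigma-4\delta})$, which is the first formula in eq.~(\ref{main}).

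Now take $\mu=Y(K)$, so that eq.~(\ref{adm}) holds at every level. The effective random field $\xi_n=\sqrt N\,u_n(0)$ is centered and satisfies $K\chi_n^d=G_n^2\,\ov{\xi_n^2}$. By eq.~(\ref{zero}) and the Proposition,
\begin{equation}
\xi_{n+1}=\frac{\xi_n^L+\xi_n^R}{\sqrt2}+e_n,\quad\|e_n\|\le CN^{-2\delta}(1+\|\xi_n\|),
\end{equation}
where $e_n$ is centered and $\|\cdot\|$ is the $L^2$ norm over the disorder. Hence $\ov{\xi_n^2}$ converges uniformly to a continuous function $\Delta(K)$. Moreover $\xi_n$ differs by $O(N_l^{-2\delta})$ in $L^2$ from the normalized sum of $2^{n-l}$ independent copies of $\xi_l$. Letting first $n$ and then $l$ go to infinity proves the Gaussian limit.

To bound $\Delta$ we use the argument of Schwartz and Soffer \cite{SS}. Integration by parts gives $\ov{\langle M\rangle\sum_i\eta_i}=bN\chi_n^c$. By Cauchy--Schwarz, $\chi^d_n\ge b^2(\chi^c_n)^2$, and so $\Delta\ge b^2/K$.

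At each fixed level $Y_n$ is continuous in $b$. Hence $K_c$ lies in $\cW_n$ for small $b$, and $K_c\to K_0$ as $b\to0$. In the same way $Y(K_-)=\mu_0$ forces $K_-<K_0$, after reducing $b_0$ if necessary. The first formula in eq.~(\ref{main}) also holds at $b=0$. Together with (i), it shows that $K_0$ is the pure critical coupling. By (iv), $\chi_n^c$ is then bounded for all $K<K_0$, and eq.~(\ref{main}) covers $K_-\le K<K_c$. This completes the proof of the Theorem.

For the Corollary, note that eq.~(\ref{match}) reads $Y_{n-1}(K')=2^\sigma Y_n(K)$. Since $Y_n(K_c)=o(\omega_n)$, it has a unique solution in the interior of $\cK_{n-1}$ for $K$ near $K_c$. At $K=K_c$ this solution tends to $K_c$. By eq.~(\ref{conv}), $dK'/dK=2^\sigma Y_n'(K_c)/Y_{n-1}'(K')\to2^\sigma$. $\square$

\paragraph{The non-mean-field region:} --- For $\epsilon=3\sigma-1>0$ the fluctuations of the random field outgrow the small field region, and our proof does not apply. In this section only, we use formal perturbation theory. The calculation is the hierarchical counterpart of the Euclidean long-range one \cite{Bray,DD}.

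We consider soft spins with a quartic coupling at $T=0$. Each diagram of the pure theory is summed over its spanning trees \cite{AIM,PS}. Lines in the tree carry $|k|^{-\sigma}$ and the others carry $h^2|k|^{-2\sigma}$. The momenta are $2$-adic \cite{LM}: the shell $|k|=2^j$ has measure $2^{j-1}$, and the size of the system imposes $|k|\ge1$. With $F(a)=1/(2^a-1)$, summing over shells gives
\begin{gather*}
\int_{|k|\ge1}|k|^{-1-a}dk=\tfrac12[1+F(a)]\equiv\mathcal I(a),\\
\int|k|^{-a}|k-p|^{-a'}dk=A(a,a')\,|p|^{1-a-a'},\\
A(a,a')=\tfrac12[F(1-a)+F(1-a')+F(a+a'-1)].
\end{gather*}
The bubble has two spanning trees and the irreducible two-loop vertex diagram has five. They equal $\mathcal B=2\mathcal I(\epsilon)$ and, up to finite terms,
\[
\mathcal V=[4A(\sigma,2\sigma)+A(2\sigma,2\sigma)]\,\mathcal I(2\epsilon).
\]
The nonlocal kinetic term is not renormalized. The variance of the field is renormalized, by the sunset $\mathcal S=A(2\sigma,2\sigma)\mathcal I(2\epsilon)$.

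Let $g\propto N^\epsilon$ be the product of the bare quartic coupling and $h^2$, in units of the system size. The renormalized coupling and the renormalization factors of the mass and of the variance are
\begin{align*}
g_R&=g\big[1-\tfrac32g\mathcal B+g^2(\tfrac34\mathcal B^2+3\mathcal V+\tfrac16\mathcal S)\big],\\
Z_r&=1-\tfrac12g\mathcal B+g^2(\tfrac14\mathcal B^2+\tfrac12\mathcal V),\\
Z_h&=1+\tfrac16g^2\mathcal S .
\end{align*}
Put $\ell=\ln2$, $F_1=F(1/3)$, $F_2=F(2/3)$ and $P=7F_1/4+F_2-1/2$. The pole parts are $\mathcal V-\mathcal B^2/2=P/(2\ell\epsilon)$ and $\mathcal S=3F_1/(8\ell\epsilon)$. In terms of $z=\epsilon\mathcal Bg_R$ we find
\begin{align*}
dz/d\ln N&=z\big[\epsilon-\tfrac32z+\ell(3P+\tfrac18F_1)z^2\big],\\
1/\nu-\sigma&=d\ln Z_r/d\ln N=-\tfrac12z+\tfrac12\ell Pz^2,\\
\theta-\sigma&=d\ln Z_h/d\ln N=\tfrac18\ell F_1z^2 .
\end{align*}
At the nontrivial fixed point, up to $O(\epsilon^3)$,
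\begin{align}
\frac1\nu&=\frac13-\frac{\ell(11F_1+6F_2-3)}{27}\,\epsilon^2\simeq\frac13-1.272\,\epsilon^2, \label{nu2}\\
\theta&=\sigma+\frac{\ell F_1}{18}\,\epsilon^2\simeq\sigma+0.148\,\epsilon^2 .
\end{align}

At $\rho=1.4$, eq.~(\ref{nu2}) gives $1/\nu\simeq0.282$. The numerical value is $0.288(4)$ \cite{PR}, while the first order gives $0.333$. Further from $4/3$ the truncated series is not accurate: at $\rho=1.465$ it gives $0.135$, against $0.197(2)$. The analysis of \cite{PR} uses $\theta=\sigma$, a relation that fails here at second order.

It was also asked in \cite{PR} where the correspondence $\rho=2-1/\rho_p$ with the pure model breaks down for the exponent $\gamma=\sigma\nu$. The pure calculation has $\epsilon_p=2\sigma_p-1$, $\mathcal B=\mathcal I(\epsilon_p)$, $\mathcal V=A(\sigma_p,\sigma_p)\mathcal I(2\epsilon_p)$ and $\mathcal S=0$. The correspondence identifies $\tilde\epsilon=\epsilon/\sigma$ with $\epsilon_p/\sigma_p$. In both models $1/\gamma=1-\tilde\epsilon/3-c\,\tilde\epsilon^2$, but $c\simeq0.424$ with the random field and $c\simeq0.333$ without it. The correspondence thus fails already at second order.

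\paragraph{Conclusion:} --- We proved that the RFHM has the predicted Gaussian random field critical behavior for all $1<\rho<4/3$, on an arc of the critical line that starts at the pure critical point. The proof gives the finite size scaling form of both susceptibilities, and the convergence of an ensemble matching to the exact eigenvalue.

The Theorem concerns the critical point and its paramagnetic side, and $b_0$ is not explicit. It does not cover the ordered phase or the endpoint $T=0$, where the exponents of \cite{DPR} were measured. Identifying the exponents at that endpoint with ours relies on universality along the critical line. For $\rho>4/3$ our results are perturbative. There the density of rare regions is not expected to decrease with the level, and a proof would need a new way of averaging over them.

\end{document}
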